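\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Sym}{\operatorname{Sym}}
\title{Spin-zero ground states in the two-body random ensemble\\ and the Racah problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
The ground-state spin of $n\geqslant4$ identical fermions or bosons in a single $j$-shell, with a Gaussian rotationally invariant two-body interaction, is studied in the limit $j\to\infty$ at fixed $n$. The predominance of spin zero, known from simulations since 1998, is proved when $n$ is divisible by four: its probability then tends to one. For all other $n$ this probability is shown to tend to zero. The particles are seen to form pairs in the most attractive channel, and the fluctuations of the other channels bind these pairs into quartets of spin zero. The low-lying spectrum is obtained explicitly. When four divides $n$, the yrast levels follow the order $0,2,4,\ldots$ and the ratio of the first two yrast excitation energies tends to $55/48$. The proofs rest on the tridiagonal action of the intermediate Casimir operators of $\mathfrak{su}(2)$.

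\medskip\noindent
{\small AMS classification scheme numbers: 81V35, 60B20, 81R05, 33C45}
\end{abstract}
\hrule

\section{Introduction}
The aim of this paper is to decide whether a random two-body interaction selects a ground state of spin zero in a large shell. The Hamiltonian will be viewed as a sum of random functions of the intermediate Casimir operators of $n$ angular momenta. These operators do not commute, and the Racah coefficients that relate their eigenbases will be shown to be small. From this fact will follow a controlled expansion about the most attractive channel, whose second order fixes the spin of the ground state.

\subsection{The two-body random ensemble}
Let $V_j$ be the irreducible $\mathfrak{su}(2)$-module of spin $j$ and let $\bJ_1,\ldots,\bJ_n$ be the angular momenta acting on $V_j^{\otimes n}$. A two-element set $e=\{a,b\}$ of particles will be called a \emph{link}. Two links \emph{overlap} if they share exactly one particle. To each link corresponds the intermediate Casimir operator
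\[
C_e=(\bJ_a+\bJ_b)^2=L_e(L_e+1),\qquad L_e=\sum_{L=0}^{2j}L\,P^e_L,
\]
where the $P^e_L$ are its spectral projections. A permutation $\sigma$ acts by $U_\sigma$, which permutes the factors and multiplies by $(\operatorname{sgn}\sigma)^{2j}$. The transposition of $e$ thus acts as $U_e=(-1)^{L_e}$. The space $\cF$ of invariant vectors describes fermions if $2j$ is odd and bosons if $2j$ is even.

The two-body random ensemble \cite{FW,BF} of a single shell is the Hamiltonian
\begin{equation}\label{H}
H=\sum_e\ \sum_{L\ \mathrm{even}}G_L\,P^e_L
\end{equation}
on $\cF$, where the $N=\lfloor j\rfloor+1$ couplings $G_L$ are independent standard Gaussian variables. Its levels of total spin $J$, with each multiplet counted once, are denoted by $E_{J,1}\leqslant E_{J,2}\leqslant\cdots$. The levels $E_{J,1}$ are called \emph{yrast} levels.

\subsection{The predominance of spin zero}
Johnson, Bertsch and Dean \cite{JBD} found that random interactions produce ground states of spin zero far more often than the number of such states would suggest. The model \eqref{H} became the standard testing ground for this phenomenon, which is reviewed in \cite{ZV,ZAY}. In simulations with four fermions up to $j=33/2$ and six fermions up to $j=27/2$, the probability of spin zero is large, oscillates with $j$ and appears to saturate \cite{ZAY}. A preference for the yrast order $0,2,4,\ldots$ has also been observed, as have correlations between the yrast energies \cite{ZAY,JN}.

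Exact probabilities have been computed for the smallest shells, where the energies are linear in the couplings \cite{ZA,Chau}, and certain interacting boson models have been treated by other means \cite{Kus,BiF}. For general $j$ there are a statistical theory of spin coupling \cite{MVZ}, an empirical rule based on one attractive channel at a time \cite{ZAY2}, and a semi-quantitative account in terms of spectral widths \cite{PW}. To our knowledge the effect has not been proved for any unbounded sequence of shells, and its fate as $j\to\infty$ has remained open.

Several features of the answer have precedents. The condensation of pairs into the lowest channel appears as a bosonic approximation in \cite{MVZ}. For a single attractive channel, the weakness of the coupling between pairs was noted in \cite{ZAGY}. The excess width of the spin-zero sector, stressed in \cite{PW}, is the source of the attraction computed below. Clusters, among them quartets, were detected numerically for bosons in \cite{WVMZ}.

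\subsection{The ground state in a large shell}
Throughout, $n\geqslant4$ is fixed and $j\to\infty$. Put
\[
k=\lfloor n/2\rfloor,\qquad q=\lfloor n/4\rfloor,\qquad m=\sqrt{2\log N},\qquad c_n=k(k-1)+2k(n-2k).
\]
Let $G_*=G_{L_*}$ be the smallest coupling and let $x_L=m(G_L-G_*)\geqslant0$. Define
\[
w_I=4^{-I}\binom{I}{I/2}^2\quad(I\text{ even}),\qquad w_I=0\quad(I\text{ odd}).
\]
These are the squares of the Legendre polynomials at the origin. The numbers $w_0=1$, $w_2=1/4$, $w_4=9/64,\ldots$ decrease strictly to zero.

The spectrum of $H$ will be compared with that of $q$ non-interacting quartets, together with a spare pair if $k$ is odd and a spare particle if $n$ is odd. The corresponding space is
\[
\mathcal G=\Sym^q\Big(\bigoplus_{L\ \mathrm{even}}\ \bigoplus_{I=0,2,\ldots,2L}V_I\Big)\otimes\Big(\bigoplus_{L\ \mathrm{even}}V_L\Big)^{\otimes(k-2q)}\otimes V_j^{\otimes(n-2k)},
\]
with $0\leqslant L\leqslant 2j$. Let $\Lambda$ be the diagonal operator on $\mathcal G$ to which a quartet $(L,I)$ contributes $2x_L+2(1-w_I)$ and a spare pair $L$ contributes $x_L$. Its levels of spin $J$ are denoted by $\Lambda_{J,i}$, and missing levels are set to $+\infty$. With $\mathsf E=kG_*-(c_n+2q)/m$, the main result is that
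\begin{equation}\label{main}
\max_{J,i}\Big|\min\big\{m(E_{J,i}-\mathsf E),2\big\}-\min\big\{\Lambda_{J,i},2\big\}\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}
It will follow that, \emph{with probability tending to one, the ground-state spin $J$ obeys}
\begin{equation}\label{law}
\begin{array}{c|cccc}
n\bmod 4&0&1&2&3\\ \hline
&J=0&J=j&J=L_*&|j-L_*|\leqslant J\leqslant j+L_*
\end{array}
\end{equation}
\emph{and the ground state is a single multiplet in the first three cases.} Since $L_*$ is uniformly distributed over the $N$ channels, this gives
\begin{equation}\label{limit}
\lim_{j\to\infty}\mathbb P(\text{the ground state has spin }0)=\begin{cases}1,&4\mid n,\\0,&4\nmid n.\end{cases}
\end{equation}
The predominance of spin zero thus becomes complete for four particles, while for six particles it eventually disappears. The expansion parameter $1/m$ exceeds $0.4$ in the simulations quoted above, and no quantitative claim is made about such small shells.

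\subsection{Outline}
In section 2, a uniform bound on the Racah coefficients of three equal spins is derived from their recurrence relation. In section 3, the recoupling of two pairs is examined and the numbers $w_I$ are obtained. In section 4, the couplings are split into large and small ones and the required operator estimates are proved. In section 5, these results are combined to establish \eqref{main} and its consequences. A short conclusion follows. The letters $C$ and $c$ stand for positive constants that depend at most on $n$, unless stated otherwise.

\section{The Racah coefficients of three equal spins}
In this section, the eigenspaces of two overlapping Casimir operators are shown to be almost orthogonal. With
\[
d(L)=\min\{L,\ |L-j|,\ 2j-L\},
\]
it will be proved that for overlapping links $e,f$, for $d(L)\geqslant1$ and for every $M$,
\begin{equation}\label{flat}
\|P^e_LP^f_M\|\leqslant C\,d(L)^{-1/14}.
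\end{equation}

\subsection{The recurrence relation}
Let two spins $j$ be coupled to $L$, and let $L$ be coupled with an angular momentum $\mathbf Y$ of spin $y$ to a total spin $J$. In this basis, $(\bJ_1-\bJ_2)\cdot\mathbf Y$ is tridiagonal with zero diagonal. Its element between $L-1$ and $L$ has modulus
\begin{equation}\label{element}
\alpha(L)\sqrt{[L^2-(J-y)^2]\,[(J+y+1)^2-L^2]},\qquad \alpha(L)=\frac12\sqrt{\frac{(2j+1)^2-L^2}{4L^2-1}} .
\end{equation}
In the standard phase convention its sign does not depend on $y$ or $J$, whichever order is used to couple $L$ and $y$. These facts follow from the formulas (7.1.6)--(7.1.8) and Table 5 of \cite{Edm}.

Now take three spins $j$ with total spin $J$. Each pair spin runs through the integers from $\ell_-=|J-j|$ to $\ell_+=\min\{2j,J+j\}$. Let $R^J_{LM}$ be the overlap of the eigenvectors with $L_{12}=L$ and $L_{23}=M$. Then $\|P^{12}_LP^{23}_M\|=\max_J|R^J_{LM}|$, and the exchange of the particles $1$ and $3$ gives $|R^J_{LM}|=|R^J_{ML}|$. One has
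\[
C_{12}+C_{13}+C_{23}=J(J+1)+3j(j+1),\qquad C_{13}-C_{23}=2(\bJ_1-\bJ_2)\cdot\bJ_3 .
\]
After a choice of signs, the real unit vector $v_i=R^J_{iM}$ therefore satisfies the known recurrence relation \cite{SG,GZ}
\begin{equation}\label{rec}
a_{i+1}v_{i+1}+b_iv_i+a_iv_{i-1}=M(M+1)\,v_i ,
\end{equation}
where $a_i\geqslant0$, $2b_i=J(J+1)+3j(j+1)-i(i+1)$ and
\begin{equation}\label{a}
a_i^2=\frac{(2j+1-i)(2j+1+i)(i-\ell_-)(i+\ell_-)(J+j+1-i)(J+j+1+i)}{4(2i-1)(2i+1)} .
\end{equation}
Put $\Delta=d(L)$ and $K=\Delta^{1/2}$. One may assume that $\Delta$ is larger than any given constant.

\subsection{The interior of the range}
Suppose first that $L$ is at distance at least $K$ from both $\ell_-$ and $\ell_+$. At $i=L$, every linear factor in \eqref{a} is at least $K$. For $|i-L|\leqslant r=\lfloor K^{2/7}\rfloor$, it follows that $a_i=a_L(1+O(r/K))$ and $b_i=b_L+O(rL)$. One of the three numbers $2j-L$, $L-\ell_-$, $J+j-L$ is at least $j/2$: the first two add up to $j+J$ if $J\leqslant j$, and the last two add up to $2j$ if $J\geqslant j$. Hence
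\[
a_L^2\geqslant c\,j^2(2j-L)(L-\ell_-)(J+j-L)/L\geqslant c\,K^2L^2 .
\]
Upon dividing \eqref{rec} by $a_L$, one finds
\[
v_{i+1}+v_{i-1}-2t\,v_i=O(r/K),\qquad |i-L|<r,
\]
with $2t=(M(M+1)-b_L)/a_L$. The numbers $z_i=(v_{L+i}+v_{L-i})/2$ obey the same relation, with $z_0=v_L$ and $z_1=tz_0+O(r/K)$. In terms of the Chebyshev polynomials,
\[
z_i=v_L\,T_i(t)+O(r/K)\sum_{l<i}|U_l(t)|,\qquad 1\leqslant i\leqslant r .
\]
For real $t$ and $l<i$, one has $|U_l(t)|\leqslant(l+1)\max\{1,|T_i(t)|\}$. Moreover, the identity $T_{2i}=2T_i^2-1$ shows that $|T_i(t)|\geqslant1/2$ for at least $cr$ of the indices $1\leqslant i\leqslant r$. For these indices, $2|z_i|\geqslant|v_L|-Cr^3/K$. Since $\sum_{i\geqslant1} z_i^2\leqslant1$, one obtains
\[
|v_L|\leqslant Cr^{-1/2}+Cr^3/K\leqslant CK^{-1/7}=C\Delta^{-1/14}.
\]
This argument used only the distance from $L$ to $\ell_\pm$. By the symmetry of $|R^J_{LM}|$, the same bound holds when $M$ is at distance at least $K$ from both ends.

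\subsection{The ends of the range}
There remains the case where $L$ and $M$ lie within $K$ of endpoints $L_0$ and $M_0$. The relation \eqref{rec} gives
\begin{equation}\label{corner}
|F|\,|v_L|\leqslant2(a_L+a_{L+1}),\qquad F=2\big(M(M+1)-b_L\big)=F_0+O(jK),
\end{equation}
where $F_0=2M_0^2+L_0^2-J^2-3j^2$. The triangle inequalities imply $J\geqslant\Delta$ and $3j-J\geqslant\Delta$. Also $L_0\neq2j$, since $2j-L\geqslant\Delta>K$. Two cases are left.
\begin{itemize}
\item Let $L_0=|J-j|$ and put $\Delta'=\min\{J,3j-J\}\geqslant\Delta$. For $M_0=|J-j|$, $J+j$ and $2j$, the value of $F_0$ is $-2J(3j-J)$, $2J(J+j)$ and $2j(3j-J)$, respectively. Hence $|F|\geqslant j\Delta'$. For $i=L,L+1$, one has $(2j+1-i)(J+j+1-i)\leqslant Cj\Delta'$ and thus $a_i^2\leqslant Cj^3\Delta'K/L$. Since $L\geqslant\Delta$ and $L+\Delta'\geqslant j$, \eqref{corner} yields $v_L^2\leqslant CjK/(L\Delta')\leqslant CK/\Delta$.
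\item Let $L_0=J+j<2j$. Then $j-J\geqslant\Delta-K\geqslant\Delta/2$, so that $J(j-J)\geqslant j\Delta/4$. The value of $F_0$ is $-2J(j-J)$ or $2J(J+3j)$, and hence $|F|\geqslant J(j-J)$. For $i=L,L+1$, \eqref{a} gives $a_i^2\leqslant CjKJ(j-J)$. Again $v_L^2\leqslant CK/\Delta$.
\end{itemize}
In both cases $|v_L|\leqslant C\Delta^{-1/4}$. The bound \eqref{flat} is thus established.

\section{The recoupling of two pairs}
In this section, the operator that will govern the attraction between two pairs is evaluated. On $V_j^{\otimes4}$, consider the projection
\[
D=\sum_{M\ \mathrm{even}}P^{13}_MP^{24}_M=\tfrac12(1+U_{13})\,D_0,
\]
where $D_0$ projects on the kernel of $X=C_{13}-C_{24}$. Fix $\eta>0$; the constants of this section may depend on it. A set $\cD$ of even labels is called \emph{$\eta$-separated} if $d(L)\geqslant\eta j$ and $|L-L'|\geqslant\eta j$ for distinct $L,L'\in\cD$. Put $\cW=\bigoplus_{L\in\cD}V_L\subset V_j\otimes V_j$, and let $\Pi_{L,I}$ project on the spin $I$ component of $V_L\otimes V_L$. It will be shown that the compression $T$ of $4D$ to $\cW\otimes\cW$ satisfies
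\begin{equation}\label{quartet}
\Big\|\,T-2\sum_{L\in\cD}\sum_Iw_I\,\Pi_{L,I}\Big\|\longrightarrow0\qquad(j\to\infty),
\end{equation}
uniformly over the $\eta$-separated sets.

For each total spin $I$, the operator $T$ is a matrix of bounded size. It therefore suffices to find the limits of its entries along sequences on which $I$ either tends to infinity or is constant. Subsequences may be extracted freely.

\subsection{The difference of two Casimir operators}
One has
\[
X=(\bJ_1-\bJ_2)\cdot(\bJ_3+\bJ_4)+(\bJ_1+\bJ_2)\cdot(\bJ_3-\bJ_4).
\]
Use the basis $|L,L';I\rangle$ in which $L_{12}=L$ and $L_{34}=L'$, and put $s=L+L'$, $u=L-L'$. The first term changes $L$ by one unit, with a sign that does not depend on $L'$. The second term changes $L'$ by one unit, with a sign that does not depend on $L$. All these signs can hence be absorbed in the basis vectors. The expression \eqref{element} then factorizes and gives
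\begin{equation}\label{X}
X=\alpha(L_{12})\,AB+\alpha(L_{34})\,AB^*+\text{adjoint}.
\end{equation}
Here $A$ raises $s$ by one with coefficient $\sqrt{(s-I+1)(s+I+2)}$, and $B$ raises $u$ by one with coefficient $\sqrt{(I-u)(I+u+1)}$. Note that $B$ is the raising operator of $V_I$.

\subsection{Large total spin}
Let $I\to\infty$ and $\varphi=|L,L';I\rangle$ with $L,L'\in\cD$. Since $w_I\to0$, it is enough to show that $D_0\varphi\to0$. The exchange of the two pairs reverses the sign of $X$, so one may take $u\geqslant0$. One may also assume that $\alpha(L)\to\alpha_1>0$, that $\alpha(L')\to\alpha_2>0$, and that each of the non-negative integers $s-I$ and $I-u$ is constant or divergent. At least one of them diverges, since their sum is $2L'$.

Divide $A$ by $\sqrt{(s-I+1)(s+I+1)}$ and $B$ by $\sqrt{(I-u+1)(I+u+1)}$, where $s$ and $u$ are the labels of $\varphi$. At bounded distance from $\varphi$, the entries of each rescaled operator converge. The limit is the bilateral shift in the divergent case, and a positive multiple of the oscillator creation or annihilation operator in the constant case. Replace one bilateral shift by its symbol $e^{i\theta}$ and call the other limit $\Gamma$. Whichever is the shift, \eqref{X} becomes
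\[
z\,\Gamma+\bar z\,\Gamma^*,\qquad z=\alpha_1e^{i\theta}+\alpha_2e^{-i\theta},
\]
which a diagonal unitary transformation turns into $|z|(\Gamma+\Gamma^*)$.

The moments of the rescaled $X$ in $\varphi$ thus converge to those of $|z(\theta)|\,\xi$, where $\theta$ is uniform and $\xi$ is independent of $\theta$. The variable $\xi$ has either an arcsine density or a density of the form polynomial times Gaussian. The law of $|z|\xi$ is determined by its moments and has no atom at $0$. The spectral measures therefore converge weakly, and their mass $\|D_0\varphi\|^2$ on the closed set $\{0\}$ tends to zero.

\subsection{Fixed total spin}
For fixed $I$ and large $j$, only the vectors $\varphi_L=|L,L;I\rangle$ occur in $\cW\otimes\cW$. Let $\rho_j$ be the spectral measure of $\widehat X=X/(2L\alpha(L))$ in $\varphi_L$. By \eqref{X}, its moments converge to those of $2\cos\theta\,(B+B^*)$ in the vector $u=0$ of $V_I$. The limit $\rho$ has compact support. Its mass at the origin is the square of the Wigner rotation coefficient $d^I_{00}(\pi/2)$, that is, $\rho(\{0\})=w_I$.

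It must be checked that this atom comes from the kernel of $X$ and not from small eigenvalues. Since
\[
X=(L_{13}-L_{24})(L_{13}+L_{24}+1),
\]
the condition $0<|\widehat X|<\gamma$ forces $L_{13}\leqslant C\gamma j$. Decompose $\varphi_L$ according to the total spin $J$ of the first three particles, for which $|J-j|\leqslant I$. In each component, $C_{13}$ has the same law as $C_{23}$, namely the spectral measure of the Jacobi matrix \eqref{rec} at the site $L$. If $L/j\to\lambda\in(0,2)$, then for bounded $i-L$,
\[
a_i/j^2\to(4-\lambda^2)/4,\qquad b_i/j^2\to(4-\lambda^2)/2 .
\]
The law of $C_{13}/j^2$ hence tends to the arcsine law on $[0,4-\lambda^2]$, which has no atom. Upon letting $j\to\infty$ and then $\gamma\to0$, one concludes that
\[
\langle\varphi_L,D_0\varphi_L\rangle=\rho_j(\{0\})\longrightarrow w_I .
\]

Polynomials are dense in $L^2(\rho)$, and both the moments and the atom at $0$ converge. For any $\gamma>0$ there is thus a fixed polynomial $\pi$ such that $\|D_0\varphi_L-\pi(\widehat X)\varphi_L\|\leqslant\gamma$ for large $j$. The vector $\pi(\widehat X)\varphi_L$ involves only values of $L_{12}$ within $\deg\pi$ of $L$. It is therefore orthogonal to $\varphi_{L'}$ for $L'\neq L$ in $\cD$. Its image under $U_{13}$ involves boundedly many values of $L_{23}$, so by \eqref{flat} the overlap of this image with any $\varphi_{L'}$ tends to zero. It follows that $\langle\varphi_{L'},4D\varphi_L\rangle-2w_I\delta_{LL'}\to0$, which proves \eqref{quartet}.

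\subsection{Overlapping quartets}
One more estimate on pairs is needed. Regard a unit vector $v$ in the range of $\Pi_{L,I}$ as a square matrix of size $2L+1$. Its reduced density matrix is bounded by the partial trace of $\Pi_{L,I}$, which is the scalar $(2I+1)/(2L+1)$. This scalar hence bounds the squared operator norm of $v$. The contraction of two such vectors along one factor is a product of two such matrices. Upon summing over orthonormal bases, one finds on $\cW^{\otimes3}$
\begin{equation}\label{mono}
\|\Pi^{12}_{L,I}\,\Pi^{13}_{L',I'}\|\leqslant\delta_{LL'}\,\frac{\big((2I+1)(2I'+1)\big)^{3/2}}{2L+1}.
\end{equation}

\section{Large and small couplings}
In this section, the Hamiltonian is written as a sparse part plus a perturbation of smaller norm. It is then shown that the sparse parts of overlapping links exclude one another and that the perturbation may be replaced by its mean square. The decoupling argument is the one used for random submatrices in \cite{BT,Tr1}.

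\subsection{The decomposition}
Let $\tau=\sqrt m$, let $\cR$ be the set of even $L$ with $d(L)\geqslant e^{m/8}$, and put
\[
S=\{L\in\cR:\ \tau<|G_L|\leqslant2m\},\qquad h(L)=G_L\mathbf 1_{L\in S},\qquad g(L)=G_L\mathbf 1_{|G_L|\leqslant\tau}.
\]
Both functions vanish at odd $L$. The labels of $\cR$ belong to $S$ independently, with a common probability $p_0\leqslant2e^{-m/2}$. Only $O(e^{m/8})$ even labels lie outside $\cR$. Hence, with probability tending to one, $G_L=h(L)+g(L)$ for all even $L$, and then
\[
H=H_0+W,\qquad H_0=\sum_eh_e,\qquad W=\sum_eg_e,\qquad \|W\|\leqslant C\sqrt m,
\]
where $h_e=h(L_e)$ and $g_e=g(L_e)$. Put also $Q_e=\sum_{L\in S}P^e_L$. Given $S$, the function $g$ vanishes on $S$. Its values at the other even labels are independent, symmetric, bounded by $\tau$ and of variance $1+O(e^{-cm})$.

A random operator $X$ will be called \emph{negligible}, written $X\approx0$, if $\E\|X\|\leqslant Ce^{-cm}$. This property survives multiplication by powers of $m$. If $\|X\|^2$ is negligible, so is $X$.

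\subsection{Two probabilistic tools}
For independent random signs $\epsilon_i$ and matrices $A_i$ of size $d$, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tr2} reads
\[
\E\Big\|\sum\epsilon_iA_i\Big\|\leqslant\sqrt{2v\log2d},\qquad v=\max\Big\{\Big\|\sum A_iA_i^*\Big\|,\Big\|\sum A_i^*A_i\Big\|\Big\}.
\]
Let $\Pi_i$ be mutually orthogonal projections and let $X,Y$ be fixed contractions, in dimension at most $(2j+1)^{n+1}$. Let $\zeta_i$ be independent centered variables with $|\zeta_i|\leqslant b$. One has $\sum X\Pi_iYY^*\Pi_iX^*\leqslant\max_i\|\Pi_iY\|^2$, and similarly in the other order. Symmetrization therefore gives
\begin{equation}\label{tool}
\E\Big\|\sum_i\zeta_i\,X\Pi_iY\Big\|\leqslant Cbm\,\max_i\big(\|X\Pi_i\|+\|\Pi_iY\|\big).
\end{equation}
By passing to a direct sum, \eqref{tool} also bounds the expected maximum of $2j+1$ such norms on $V_j^{\otimes n}$, provided that the maximum on the right is taken over all of them.

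The second tool is the identity
\begin{equation}\label{dec}
\sum_{L\neq M}A_{LM}=4\,\E_{\mathcal T}\sum_{L\in\mathcal T,\ M\notin\mathcal T}A_{LM},
\end{equation}
in which $\mathcal T$ is a uniformly random set of labels, independent of the couplings.

\subsection{Overlapping links}
Let $e$ and $f$ overlap and put $\kappa=\max_M\|Q_eP^f_M\|$, where $M$ is unrestricted. One has
\[
\|Q_eP^f_M\|^2\leqslant p_0+\Big\|\sum_{L\in\cR}(\mathbf 1_{L\in S}-p_0)\,P^f_MP^e_LP^f_M\Big\| .
\]
It follows from \eqref{flat} and \eqref{tool} that
\begin{equation}\label{kappa}
\E\,\kappa\leqslant Ce^{-c_0m}\quad\text{for some }c_0\in(0,1/8].
\end{equation}

Consider next $Q_eQ_f=\sum_{L,M\in S}P^e_LP^f_M$. The terms with $L=M$ have mutually orthogonal ranges, and so do their adjoints. Their sum hence has norm at most $\kappa$. By \eqref{dec}, the other terms reduce to $XY$ with $X=\sum_{L\in S\cap\mathcal T}P^e_L$ and $Y=\sum_{M\in S\setminus\mathcal T}P^f_M$, which are independent given $\mathcal T$. Now
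\[
\|XY\|^2\leqslant p_0+\Big\|\sum_{M\in\cR\setminus\mathcal T}(\mathbf 1_{M\in S}-p_0)\,XP^f_MX\Big\|,\qquad \|XP^f_M\|\leqslant\kappa,
\]
so that $XY\approx0$ by \eqref{tool}. Lastly, \eqref{tool} can be applied to $g$, conditionally on $S$. One thus obtains, whenever $f$ and $f'$ both overlap $e$,
\begin{equation}\label{first}
Q_eQ_f\approx0,\qquad Q_f\,g_e\,Q_{f'}\approx0 .
\end{equation}

A \emph{pairing} is a set of $k$ disjoint links. Let $\cM$ be the set of pairings and put $Q_\mu=\prod_{p\in\mu}Q_p$ for $\mu\in\cM$. A pairing misses at most one particle, so every link $e\notin\mu$ overlaps a link of $\mu$. For such a link, $\|Q_\mu P^e_M\|\leqslant\kappa$ and $Q_\mu Q_e\approx0$. For $e\in\mu$, one has $g_eQ_\mu=0$. Consequently
\begin{equation}\label{W1}
Q_\mu WQ_\nu\approx0\qquad(\mu,\nu\in\cM).
\end{equation}

\subsection{The second order}
Put $D_{ef}=\sum_{M\ \mathrm{even}}P^e_MP^f_M$ if $e$ and $f$ are equal or disjoint, and $D_{ef}=0$ if they overlap. It will now be shown that
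\begin{equation}\label{second}
Q_\mu\,g_eg_f\,Q_\nu\approx Q_\mu D_{ef}Q_\nu\qquad(e\notin\mu,\ f\notin\nu).
\end{equation}
Let $\cR'$ be the set of even $M$ with $d(M)\geqslant e^{c_0m}$. The sum of the $Q_\mu P^e_M$ over the even $M\notin\cR'$ has norm at most $Ce^{c_0m/2}\kappa$, which is negligible by \eqref{kappa}. The same holds for $f$ and $\nu$. One may hence restrict $g$ to $\cR'$ in both factors. Now condition on $S$ and expand the product according to the two labels.

By \eqref{dec}, the terms with different labels reduce to $Q_\mu g'_eg''_fQ_\nu$, where $g'$ and $g''$ are the restrictions of $g$ to $\cR'\cap\mathcal T$ and to $\cR'\setminus\mathcal T$. Apply \eqref{tool} to $g'$, with $X=Q_\mu$ and $Y=g''_fQ_\nu/\tau$. It then suffices to check that
\[
\max_{M\in\cR'\setminus S}\|P^e_M\,g''_f\,Q_\nu\|
\]
is negligible. If $e$ and $f$ do not overlap, $P^e_M$ commutes with $g''_f$. The product $P^e_MQ_\nu$ vanishes for $e\in\nu$ and has norm at most $\kappa$ otherwise. If $e$ and $f$ overlap, apply \eqref{tool} to $g''$, using $\|P^e_MP^f_{M'}\|\leqslant Ce^{-c_0m/14}$ and $\|P^f_{M'}Q_\nu\|\leqslant\kappa$.

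The terms with equal labels add up to
\[
\sum_{M\in\cR'\setminus S}g(M)^2\,Q_\mu P^e_MP^f_MQ_\nu .
\]
If $e$ and $f$ overlap, the norm of this sum is at most $\tau^2\max_{M\in\cR'}\|P^e_MP^f_M\|$, which is negligible. Otherwise the $P^e_MP^f_M$ are mutually orthogonal projections. By \eqref{tool}, each $g(M)^2$ may then be replaced by its conditional mean, and hence by $1$. The labels outside $\cR'$ can be restored by the estimate above, and those in $S$ because $Q_\mu Q_e\approx0$. This proves \eqref{second}. In particular, $\|g_eQ_\mu\|^2$ is at most $1$ up to a negligible term.

\section{The low-lying spectrum and the spin of the ground state}
All the ingredients of \eqref{main} are now available. The particles will first be grouped into pairs, the states with broken pairs will be eliminated, and the pairs will then be grouped into quartets. Every map below commutes with rotations, so the min--max principle can be used in each spin sector separately.

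The following classical fact will be used \cite{LLR}. For suitable constants $m_N\sim m$, the points $m(G_L+m_N)$ converge to a Poisson process of intensity $e^t\,dt$. Hence $G_*/m\to-1$ in probability, and the number of labels with $x_L\leqslant A$ is tight for each fixed $A$. The smallest non-zero $x_L$, denoted by $x_{(2)}$, converges in law to a standard exponential variable.

From now on, the couplings are taken in an event of probability tending to one on which $H=H_0+W$, $G_*=-m(1+o(1))$, and the finitely many negligible quantities of section 4 are at most $e^{-cm}$. The sign $\approx$ will stand for an error of this form.

\subsection{Grouping two by two}
The following construction will be used twice. Let the symmetric group act on a tensor power $\mathcal X^{\otimes n}$, with or without the sign, and let $\cF$ be the space of invariants. Let $R$ be an orthogonal projection on $\mathcal X\otimes\mathcal X$ whose range is fixed pointwise by the transposition. Let $h=RhR$ be self-adjoint with $h\geqslant-\beta R$ and $\beta\geqslant0$. Put $\varepsilon=\|R_{12}R_{13}\|$, with $\varepsilon=0$ if there are only two factors.

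Let $\mu_0=\{12,34,\ldots\}$. The space
\[
\cE=\Sym^k(\ran R)\otimes\mathcal X^{\otimes(n-2k)}
\]
consists of the vectors in the range of $R_{\mu_0}=\prod_{p\in\mu_0}R_p$ that are fixed by the stabilizer of $\mu_0$. For $\varphi\in\cE$, one can thus set $\varphi_\mu=U_\sigma\varphi$ whenever $\sigma\mu_0=\mu$, and define $\Phi:\cE\to\cF$ by
\[
\Phi\varphi=|\cM|^{-1/2}\sum_{\mu\in\cM}\varphi_\mu .
\]
Since each link outside $\mu$ overlaps a link of $\mu$, it is directly seen that
\begin{equation}\label{Phi}
\Phi^*\Phi=1+O(\varepsilon),\qquad \Big(\sum_eh_e\Big)\Phi=\Phi\sum_{p\in\mu_0}h_p+O(\varepsilon\|h\|).
\end{equation}
Furthermore,
\begin{equation}\label{broken}
\sum_eh_e\geqslant-\big(k-1+O(\varepsilon)\big)\beta\qquad\text{on }\cF\ominus\ran\Phi .
\end{equation}

To verify \eqref{broken}, let $\psi$ be a unit vector of this subspace. The vector $R_{\mu_0}\psi$ lies in $\cE$ and is orthogonal to $\cE$, so $R_\mu\psi=0$ for all $\mu\in\cM$. For a set $F$ of links, let $\Theta_F$ be the product, in a fixed order, of the $R_e$ with $e\in F$ and the $1-R_e$ with $e\notin F$. Then $\sum_F\Theta_F=1$. All commutators $[R_e,R_f]$ are $O(\varepsilon)$, so that
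\[
\Theta_F=\Theta_F^*\Theta_F+O(\varepsilon),\qquad \Big(\sum_eR_e\Big)\Theta_F=|F|\,\Theta_F+O(\varepsilon).
\]
If $|F|\geqslant k$, then $F$ either contains overlapping links or is a pairing, and $\Theta_F\psi=O(\varepsilon)$ in both cases. Hence $\langle\psi,\sum_eR_e\psi\rangle\leqslant k-1+O(\varepsilon)$, and \eqref{broken} follows.

\subsection{Elimination of the broken pairs}
Apply this construction with $\mathcal X=V_j$, $R_e=Q_e$, the operators $h_e$ of section 4 and $\beta=-G_*$. By \eqref{first}, $\varepsilon\approx0$. Let $\Pi$ be the projection on $\ran\Phi$, and identify $\cE$ with $\ran\Phi$ through the isometry $\Phi(\Phi^*\Phi)^{-1/2}\approx\Phi$. In view of \eqref{W1}, \eqref{second}, \eqref{Phi} and \eqref{broken}, one has on $\cF=\cE\oplus\cE^\perp$
\[
H-kG_*\approx\begin{pmatrix}x/m&\mathcal B^*\\ \mathcal B&Z\end{pmatrix},\qquad x=\sum_{p\in\mu_0}x_{L_p}\geqslant0,
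\]
where $\mathcal B$ and $Z$ are the corresponding blocks of $H-kG_*$ and satisfy
\[
\mathcal B\approx W\Phi,\qquad \|\mathcal B\|\leqslant C,\qquad Z\geqslant-G_*-C\sqrt m\geqslant m/2 .
\]
Put $\Sigma=m\mathcal B^*Z^{-1}\mathcal B$, so that $0\leqslant\Sigma\leqslant C_1$ for a constant $C_1$ depending only on $n$. For bounded $\lambda$, the operator $Z-\lambda/m$ is positive. The number of levels of $m(H-kG_*)$ below $\lambda$ then equals the number of negative levels of the Schur complement, which is $x-\Sigma-\lambda+o(1)$. The levels of $m(H-kG_*)$ and of $x-\Sigma$, truncated at any fixed height, therefore agree within $o(1)$, uniformly in the spin and in the index.

Fix $\delta\in(0,1)$ and put $A=C_1+C_1^2/\delta+2$. Let $\cD=\{L:x_L\leqslant A\}$, which is contained in $S$ for large $j$. Its cardinality is tight, and given this cardinality $\cD$ is a uniformly random set of even labels. One can hence choose $\eta>0$ such that $\cD$ is $\eta$-separated with probability at least $1-\delta$ for large $j$. This is assumed in what follows. With $\cW$ as in section 3, let $P$ be the projection of $\cE$ on
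\[
\cE_A=\Sym^k(\cW)\otimes V_j^{\otimes(n-2k)} .
\]
The operator $x$ commutes with $P$ and exceeds $A$ on the range of $1-P$. The Cauchy--Schwarz inequality gives
\[
x-\Sigma\geqslant P(x-\Sigma-\delta)P+2(1-P).
\]
On the other hand, a compression can only raise the levels. When truncated at a height at most $2$, the levels of $x-\Sigma$ are thus within $\delta$ of those of its compression to $\cE_A$.

\subsection{The interaction between the pairs}
The compression of $\Sigma$ will now be computed. For $e\notin\mu$, let $t(e,\mu)\in\{1,2\}$ be the number of links of $\mu$ that meet $e$. Define $Y:\cE_A\to\cF$ by
\[
Y\varphi=|\cM|^{-1/2}\sum_{\mu}\sum_{e\notin\mu}\frac{g_e\varphi_\mu}{t(e,\mu)} .
\]
By section 4, $\|Y\|\leqslant C$ and $\Pi Y\approx0$.

Consider $h_fg_eQ_\mu$ for $e\notin\mu$. It vanishes if $f=e$, and it is negligible by \eqref{first} if $f$ overlaps $e$. If $f$ is disjoint from $e$, then $h_f$ commutes with $g_e$, and the term is negligible unless $f\in\mu$. Since $h(L)=G_*+O(A/m)$ on $\cD$, one finds for a unit vector $\varphi\in\cE_A$
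\[
(H_0-kG_*)\,g_e\varphi_\mu\approx g_e\Big(\sum_{p\in\mu,\ p\cap e=\emptyset}h_p-kG_*\Big)\varphi_\mu=m\,t(e,\mu)\,g_e\varphi_\mu+o(m).
\]
Together with $\|WY\|\leqslant C\sqrt m$, this gives $Z(1-\Pi)Y=m\mathcal B+o(m)$ on $\cE_A$. Hence $mZ^{-1}\mathcal B=(1-\Pi)Y+o(1)$ there, and the compression of $\Sigma$ equals that of $\Phi^*WY$ up to $o(1)$. Upon using \eqref{second} and the permutation symmetry, one obtains for unit vectors $\varphi,\varphi'\in\cE_A$
\begin{equation}\label{sum}
\langle\varphi',\Sigma\varphi\rangle=\sum_{\mu}\sum_{e\notin\mu}\sum_{f\notin\mu_0}\frac{\langle\varphi'_\mu,D_{ef}\,\varphi\rangle}{t(f,\mu_0)}+o(1).
\end{equation}
There are two kinds of terms.
\begin{itemize}
\item Let $e=f$, so that $D_{ef}=(1+U_f)/2$. Up to negligible terms, only $\mu_0$ and its image under the transposition $f$ contribute, and each gives $\langle\varphi',\varphi\rangle/2$ in the numerator. There are $2k(k-1)$ links $f$ with $t=2$ and $2k(n-2k)$ links with $t=1$. The total is $c_n\langle\varphi',\varphi\rangle$.

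\item Let $e$ and $f$ be disjoint. Suppose that a link $p$ of $\mu$ or of $\mu_0$ overlaps one of them and is disjoint from the other. The Casimir operator of the latter commutes with $Q_p$, so $\|Q_pD_{ef}\|\leqslant\kappa$ and the term is negligible. In the remaining terms, every link of $\mu$ or $\mu_0$ that meets $e\cup f$ joins $e$ to $f$. Each of the two pairings has two such links, since it misses at most one particle. If $\mu$ and $\mu_0$ differ outside $e\cup f$, they contain two overlapping links there, and the term is again negligible. Thus $e\cup f$ is the union of two links $p,p'$ of $\mu_0$, and $\mu$ is either $\mu_0$ or its image under the transposition $e$. The two choices of $\mu$ contribute equally, because $U_eD_{ef}=D_{ef}$. The four ordered choices of $(e,f)$ also contribute equally, because $U_p$ and $U_{p'}$ fix $\varphi$ and $\varphi'$. Since $t=2$, the total for $\{p,p'\}$ is the matrix element of the operator $4D$ of section 3, acting on these two pairs.
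\end{itemize}
The compression of $x-\Sigma$ to $\cE_A$ is consequently
\begin{equation}\label{eff}
x-c_n-\sum_{\{p,p'\}\subset\mu_0}T_{pp'}+o(1).
\end{equation}

\subsection{The formation of quartets}
Choose an even $I_0$ with $w_{I_0}\leqslant\delta$ and define on $\cW\otimes\cW$
\[
R=\sum_{L\in\cD}\ \sum_{I=0,2,\ldots,I_0}\Pi_{L,I},\qquad \widetilde h=-2\sum_{L\in\cD}\ \sum_{I=0,2,\ldots,I_0}w_I\,\Pi_{L,I}.
\]
By \eqref{quartet}, $-T$ may be replaced by $\widetilde h$ in \eqref{eff}, at the cost of an error $C\delta+o(1)$.

Apply the construction of subsection 5.1 a second time, now to the $k$ pairs, with $\mathcal X=\cW$, $h=\widetilde h$ and $\beta=2$. The spare particle is a spectator. The range of $R$ is symmetric because $I$ is even, and $\varepsilon=O(1/j)$ by \eqref{mono}. The result is an almost isometric map $\Psi$ into $\cE_A$, defined on the subspace $\mathcal G'\subset\mathcal G$ where all $L\in\cD$ and all $I\leqslant I_0$. The operator $x$ intertwines exactly with $\Psi$, and it contributes $2x_L$ for each quartet. Hence the operator $\mathcal K=x+\sum\widetilde h_{pp'}+2q$ satisfies, by \eqref{Phi} and \eqref{broken},
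\[
\mathcal K\Psi=\Psi\Lambda+o(1),\qquad \mathcal K\geqslant2-o(1)\quad\text{on }\cE_A\ominus\ran\Psi .
\]
On $\mathcal G\ominus\mathcal G'$, one has $\Lambda\geqslant\min\{A,2-2\delta\}=2-2\delta$. The levels of $\mathcal K$ and of $\Lambda$, truncated at $2$, thus agree within $2\delta+o(1)$.

Upon collecting the errors, the left-hand side of \eqref{main} is seen to be at most $C\delta+o(1)$, with probability at least $1-\delta-o(1)$. Since $\delta$ is arbitrary, \eqref{main} is proved.

\subsection{The ground state and the yrast levels}
The kernel of $\Lambda$ consists of the states in which all labels equal $L_*$ and all quartets have $I=0$. As a rotation module it is
\[
V_{L_*}^{\otimes(k-2q)}\otimes V_j^{\otimes(n-2k)} .
\]
Every other level of $\Lambda$ is at least $\min\{3/2,x_{(2)}\}$, and the limit law of $x_{(2)}$ has no atom at $0$. By \eqref{main}, with probability tending to one, the lowest levels of $H$ are those that correspond to this kernel. This proves \eqref{law} and \eqref{limit}. It also gives the ground-state energy
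\[
kG_*-\frac{c_n+2q}{m}+o(1/m),
\]
where the error is understood in probability.

When $n\not\equiv3\pmod4$, the ground state itself can be identified. Let $\varphi$ be a unit vector of $\Psi(\ker\Lambda)$, a space that does not depend on $\delta$. The vector $(\varphi,-Z^{-1}\mathcal B\varphi)$ of $\cE\oplus\cE^\perp$ differs from $\Phi\varphi$ by $O(1/m)$. By the computation above, its mean energy is $\mathsf E+o(1/m)$. The gap is of order $1/m$, so the distance from $\Phi\varphi$ to the ground multiplet tends to zero in probability. The ground state is thus asymptotically the symmetrized or antisymmetrized product of $q$ quartets $[(j^2)_{L_*}(j^2)_{L_*}]_0$ with the spare pair or particle.

Finally, let $4\mid n$. A state of $\mathcal G$ with two quartets of non-zero spin has $\Lambda\geqslant3$. A state with only one such quartet has the spin of that quartet. It follows from \eqref{main} that for each fixed even $I$,
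\begin{equation}\label{yrast}
m\,(E_{I,1}-E_{0,1})\longrightarrow2(1-w_I)\quad\text{in probability.}
\end{equation}
For any fixed even $I$, with probability tending to one, the levels $E_{0,1}<E_{2,1}<\cdots<E_{I,1}$ hence appear in this order and lie below all the other yrast levels. Moreover,
\[
\frac{E_{4,1}-E_{0,1}}{E_{2,1}-E_{0,1}}\longrightarrow\frac{1-9/64}{1-1/4}=\frac{55}{48}\quad\text{in probability.}
\]
The second level of $\Lambda$ is $\min\{3/2,2x_{(2)}\}$. The first excited state of $H$ therefore has spin $2$ with limiting probability $e^{-3/4}$, and spin $0$ with limiting probability $1-e^{-3/4}$.

\section{Conclusion}
The probability of a spin-zero ground state in the two-body random ensemble of a single shell has been determined in the limit of large $j$, for every fixed number $n\geqslant4$ of fermions or bosons. At leading order, the most attractive channel forms pairs and leaves their relative orientation free. At second order, two pairs gain the additional energy $2w_I/m$ when they are coupled to spin $I$, and this gain is largest for $I=0$. A pair can share in it with only one partner, which accounts for the period four in $n$. The same computation explains the order $0,2,4,\ldots$ of the yrast levels.

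Several questions are left open. For $n\equiv3\pmod4$, the spins allowed by \eqref{law} are not separated at order $1/m$, and a finer expansion would be needed to select one of them. The argument relies on the gap between the extreme and the typical couplings. It does not cover uniformly distributed couplings, nor the ensemble of \cite{JBD} in which the variances decrease with $L$. It would also be of interest to treat several shells and to let $n$ grow with $j$.

\small
\begin{thebibliography}{99}
\bibitem{BiF} R. Bijker and A. Frank. Mean-field analysis of interacting boson models with random interactions. {\em Phys. Rev. C}, 64:061303, 2001.
\bibitem{BF} O. Bohigas and J. Flores. Two-body random Hamiltonian and level density. {\em Phys. Lett. B}, 34:261--263, 1971.
\bibitem{BT} J. Bourgain and L. Tzafriri. Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. {\em Israel J. Math.}, 57:137--224, 1987.
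\bibitem{Chau} P. Chau Huu-Tai, A. Frank, N.A. Smirnova, and P. Van Isacker. Geometry of random interactions. {\em Phys. Rev. C}, 66:061302, 2002.
\bibitem{Edm} A.R. Edmonds. {\em Angular Momentum in Quantum Mechanics}. Princeton University Press, 2nd edition, 1960.
\bibitem{FW} J.B. French and S.S.M. Wong. Validity of random matrix theories for many-particle systems. {\em Phys. Lett. B}, 33:449--452, 1970.
\bibitem{GZ} Y. Granovskii and A. Zhedanov. Nature of the symmetry group of the $6j$-symbol. {\em Soviet Physics JETP}, 67:1982--1985, 1988.
\bibitem{JBD} C.W. Johnson, G.F. Bertsch, and D.J. Dean. Orderly spectra from random interactions. {\em Phys. Rev. Lett.}, 80:2749, 1998.
\bibitem{JN} C.W. Johnson and H.A. Nam. A new puzzle for random interaction. arXiv:nucl-th/0612018, 2006.
\bibitem{Kus} D. Kusnezov. Two-body random ensembles: from nuclear spectra to random polynomials. {\em Phys. Rev. Lett.}, 85:3773, 2000.
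\bibitem{LLR} M.R. Leadbetter, G. Lindgren, and H. Rootz\'en. {\em Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.
\bibitem{MVZ} D. Mulhall, A. Volya, and V. Zelevinsky. Geometric chaoticity leads to ordered spectra for randomly interacting fermions. {\em Phys. Rev. Lett.}, 85:4016, 2000.
\bibitem{PW} T. Papenbrock and H.A. Weidenm\"uller. Distribution of spectral widths and preponderance of spin-0 ground states in nuclei. {\em Phys. Rev. Lett.}, 93:132503, 2004.
\bibitem{SG} K. Schulten and R.G. Gordon. Exact recursive evaluation of $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta. {\em J. Math. Phys.}, 16:1961--1970, 1975.
\bibitem{Tr1} J.A. Tropp. The random paving property for uniformly bounded matrices. {\em Studia Math.}, 185:67--82, 2008.
\bibitem{Tr2} J.A. Tropp. An introduction to matrix concentration inequalities. {\em Found. Trends Mach. Learn.}, 8:1--230, 2015.
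\bibitem{WVMZ} C. White, A. Volya, D. Mulhall, and V. Zelevinsky. Are the ground states of randomly interacting bosons random? arXiv:2212.00848, 2022.
\bibitem{ZV} V. Zelevinsky and A. Volya. Nuclear structure, random interactions and mesoscopic physics. {\em Phys. Rep.}, 391:311--352, 2004.
\bibitem{ZA} Y.M. Zhao and A. Arima. Towards understanding the probability of $0^+$ ground states in even-even many-body systems. {\em Phys. Rev. C}, 64:041301, 2001.
\bibitem{ZAGY} Y.M. Zhao, A. Arima, J.N. Ginocchio, and N. Yoshinaga. General pairing interactions and pair truncation approximations for fermions in a single-$j$ shell. arXiv:nucl-th/0305095, 2003.
\bibitem{ZAY2} Y.M. Zhao, A. Arima, and N. Yoshinaga. A simple approach to the angular momentum distribution in the ground states of many-body systems. {\em Phys. Rev. C}, 66:034302, 2002.
\bibitem{ZAY} Y.M. Zhao, A. Arima, and N. Yoshinaga. Regularities of many-body systems interacting by a two-body random ensemble. {\em Phys. Rep.}, 400:1--66, 2004.
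\end{thebibliography}
\end{document}
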